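\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{Question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}

\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\End{\mathrm{End}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Fbar{\overline{\mathbb F}_p}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\gP{\mathfrak P}
\newcommand\ga{\mathfrak a}
\newcommand\gf{\mathfrak f}

\title{On small Galois images for modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

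\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs for the theorem of Ghate and Parent on uniform large Galois images. Its three existence statements are obtained in full, with the exponent $11/2$ lowered to $3$. Its upper bound in the exceptional case is sharpened, and proved outside one local configuration at primes ramified in the endomorphism field. We show that the original argument also fails in that configuration, which we leave open.
\medskip

AMS 2020 Mathematics Subject Classification 11F80 (primary), 11F33, 11G10 (secondary).
\end{abstract}

\section{Introduction}

Consider a simple abelian variety $A/\Q$ of $\GL_2$-type, so that $E=\End_\Q(A)\otimes\Q$ is a number field of degree $d=\dim A$. After an isogeny, the ring of integers $\cO$ of $E$ acts on $A$. We call $A$ \emph{admissible} if this is so and $A$ has no complex multiplication. A prime $\gP$ of $\cO$ above $p$, with residue field $\F_\gP$, gives a representation
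$$
\bar\rho_{A,\gP}\colon G_\Q\to\GL(A[\gP])\simeq\GL_2(\F_\gP).
$$
By theorems of Serre, Momose and Ribet (\cite{Se72}, \cite{Ri85}), its projective image contains $\PSL_2(\F_p)$ once $p$ exceeds a bound depending on $A$. Extending Serre's question for elliptic curves, Ghate and Parent asked the following.

\begin{Question}[\cite{GP}]\label{question}
Can this bound be chosen to be one number $B(d)$ for all admissible varieties of dimension at most $d$?
\end{Question}

Dickson's classification leaves three ways for the image to be small. It may lie in a Borel subgroup. It may normalize a Cartan subgroup, which is split or nonsplit \emph{over $\F_\gP$}. Or $A[\gP]$ may be exceptional, where we call $A[\gP^j]$ \emph{exceptional} if the image of $G_\Q$ in $\PGL_2(\cO/\gP^j)$ embeds in $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.

Theorem 1.4 of \cite{GP} bounds $p$ in the exceptional case, and constructs varieties of small dimension in the others. (All our references are to the arXiv text.) The bound is approached through four cases and Raynaud's equations for group schemes. The constructions use irregular primes and Ribet's work on the converse of Herbrand's theorem, level raising, Heath-Brown's form of Linnik's theorem, and Wiles's theorem on Hida families through weight one forms. We know of no other proof. The later explicit bounds of \cite{BD} and \cite{Lo} depend on the level or on the height.

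Here the four cases are replaced by the remark that a matrix algebra cannot act on too small a space. Two of the constructions come from one exact sequence in group cohomology, and the third from a product of two forms of weight one. We obtain the following.

\begin{theo}\label{mt}
\leavevmode
\begin{enumerate}
\item[(a)] {\bf (Exceptional subgroups).} Let $A$ be admissible of dimension $d$, and let $\gP\mid p$ have ramification index $s$. If the $\gP$-primary part $A[\gP^s]$ of $A[p]$ is exceptional, then
$$
p\le 5\cdot 3^{2d}.
$$
The same bound holds if only $A[\gP]$ is exceptional, except possibly when
\begin{itemize}
\item[$(*)$] $s\ge2$, the reduction of $A$ at $p$ is bad but potentially good, and inertia at $p$ has image of order exactly $2$ in $\PGL_2(\F_\gP)$.
\end{itemize}
\item[(b)] {\bf (Borel subgroups).} There is an integer $m$ such that, for every prime $p\equiv1\bmod m$, some admissible $A$ of dimension at most $(p-5)(p-7)/24$ has Borel image at a prime above $p$.
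\item[(c)] {\bf (Dihedral subgroups, I).} For every large prime $p$, some admissible $A$ of dimension at most $2p^{5/2}$ has, at a prime above $p$, an absolutely irreducible image normalizing a nonsplit Cartan subgroup. The same holds for a split Cartan subgroup, with dimension at most $8p^3$.
\item[(d)] {\bf (Dihedral subgroups, II).} For every large prime $p\equiv3\bmod4$, some admissible $A$ of dimension at most $(p-5)(p-7)/24$ has dihedral projective image at a prime above $p$.
\end{enumerate}
\end{theo}

Parts (b), (c) and (d) contain the corresponding statements of \cite{GP}, where the bound in (c) is $Cp^{11/2}$. Part (a) contains theirs, whose bound is $5\cdot3^{4d}$, if ``exceptional modulo $p$'' refers to the $p$-torsion, and also whenever $\gP$ is unramified. However, Ghate and Parent intend it for $A[\gP]$ with $\gP$ arbitrary. \emph{In that reading we fall short, by the configuration $(*)$.} Their proof does not cover $(*)$ either: Remarks~\ref{local} and~\ref{global} give counterexamples to the steps meant to exclude it.

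Applying (d) to a prime between $\sqrt d$ and $2\sqrt d$, we recover their lower bound.

\begin{coro}
If $B(d)$ exists, then $B(d)\ge\sqrt d$ for all large $d$.
\end{coro}

\section{Exceptional case: matrices and cotangent spaces}

The idea of bounding $p$ through inertia at $p$ is Serre's (see \cite{Ma77}, p.~36), and that of comparing Raynaud's theory with a cotangent space is taken from case (iv) of \cite{GP}, \S2.1. We need two general results of Raynaud. Let $L$ be a complete discretely valued field of characteristic $0$, with residue field $\Fbar$, $p>3$, and absolute ramification index $e$.
\begin{enumerate}
\item[(R1)] An abelian variety over $L$ whose $3$-torsion points are rational is semistable (\cite{SGA7}, IX.4.7).
\item[(R2)] If $e<p-1$, the generic fibre functor is fully faithful on finite flat commutative $\cO_L$-group schemes of $p$-power order (\cite{Ra74}, Corollaire 3.3.6).
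\end{enumerate}

\subsection{A dimension count}

\begin{propo}\label{count}
Suppose that $p>5\cdot3^{2d}$ and that $A[\gP^j]$ is exceptional for some $1\le j\le s$. Then $A$ has potentially good reduction at $p$, and $2j\le s$.
\end{propo}

The case $j=s$ is the first assertion of Theorem~\ref{mt}~(a).

\begin{proof}
Put $\F=\F_\gP$, $W=W(\Fbar)$ and $L_0=W[1/p]$. Let $L/L_0$ be the extension cut out by the map from inertia to $\GL(A[3])\times\PGL_2(\cO/\gP^j)$. An element $g\in\GL_{2d}(\F_3)$ has order less than $3^{2d}$, since the ring $\F_3[g]$ has at most $3^{2d}$ elements. So every element of $\Gal(L/L_0)$ has order at most $5(3^{2d}-1)<p-1$. The extension is therefore tame, hence cyclic:
$$
L=L_0(t),\qquad t^e=p,\qquad e<p-1 .
$$
By (R1), $A_L$ is semistable. By construction $G_L$ acts on $A[\gP^j]$ through scalars in $\cO/\gP^j\simeq\F[\pi]/\pi^j$.

These scalars lie in $\F$. For $j=1$ there is nothing to prove. In general, the determinant of $T_\gP A$ is the cyclotomic character times an $E^*$-valued character of finite order (\cite{Ri04}, Lemma 3.1), and $\zeta_p\notin E$ because $d<p-1$. So the squares of our scalars have order prime to $p$, which gives the claim.

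Suppose the reduction of $A_L$ has a nonzero toric part. Its rational character group is an $E$-vector space, so the reduction is totally toric. By uniformization (see \cite{Ri76}, III), $A[\gP]$ is then an extension of the trivial character by the mod $p$ cyclotomic character. These two characters differ on $G_L$ as $e<p-1$, a contradiction. Hence $A_L$ extends to an abelian scheme $\cA$ over $\cO_L$.

Let $\Omega$ be its module of invariant differentials. The space $H^0(A,\Omega^1)$ has dimension $d$ over $\Q$, so it is a line over $E$, and
\begin{equation}\label{line}
\Omega[1/p]\simeq E\otimes_\Q L .
\end{equation}
The factors of $\cO\otimes_\Z W$ above $\gP$ are discrete valuation rings $\cO_\sigma$ of rank $s$ over $W$, indexed by the embeddings $\sigma\colon\F\to\Fbar$. By \eqref{line}, the corresponding summands $\Omega_\sigma$ of $\Omega$ have rank $s$ over $\cO_L$. The finite flat group scheme $\cA[\gP^j]$ has conormal module $\Omega/\gP^j\Omega$, so the cotangent space of its special fibre is
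$$
\bigoplus_\sigma C_\sigma,\qquad C_\sigma=\Omega_\sigma/(\gP^j,t)\Omega_\sigma,\qquad 1\le\dim_{\Fbar}C_\sigma\le s .
$$

Now all of $\End_\F(A[\gP^j])\simeq M_{2j}(\F)$ commutes with $G_L$. By (R2) this algebra acts on $\cA[\gP^j]$. Each $C_\sigma$ is thus a nonzero module over $M_{2j}(\Fbar)$, and $2j\le\dim C_\sigma\le s$.
\end{proof}

\subsection{A refinement, when $\gP$ is ramified}

Together with Proposition~\ref{count} for $j=1$, the next statement gives the rest of Theorem~\ref{mt}~(a).

\begin{propo}
Suppose that $p>5\cdot3^{2d}$ and that $A[\gP]$ is exceptional. Then $A$ has bad reduction at $p$, and inertia has image of order $2$ in $\PGL_2(\F_\gP)$.
\end{propo}

\begin{proof}
Keep the notation above, with $j=1$, and put $r=[\F:\F_p]$. A group scheme of order $p^{2r}$ over $\Fbar$ has cotangent space of dimension at most $2r$. So each of the $r$ spaces $C_\sigma$ has dimension exactly $2$. If $A$ had good reduction, $\Omega_\sigma$ would come by base change from a free $\cO_\sigma$-module of rank one, and $C_\sigma$ would be a line.

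Fix $\sigma$ and a generator $\gamma$ of $\Gal(L/L_0)$, and write $\gamma t=\zeta t$. By \eqref{line}, each of the $e$ eigenspaces of $\gamma$ on $\Omega_\sigma$ is free of rank one over $\cO_\sigma$. So on $X=\Omega_\sigma/\gP\Omega_\sigma$, every $e$-th root of unity occurs exactly once as an eigenvalue.

Diagonalize a lift of $\gamma$ on $A[\gP]\otimes_{\F,\sigma}\Fbar$, and let $\delta$ be the ratio of its eigenvalues. The action of $M_2(\Fbar)$ on $X$ is $\Fbar[t]$-linear, and is $\gamma$-equivariant when $\gamma$ acts on matrices by conjugation. The diagonal idempotents therefore split $X$ into $\gamma$-stable submodules $X_1\oplus X_2$. An off-diagonal matrix unit gives an isomorphism $X_1\to X_2$ which multiplies the eigenvalues of $\gamma$ by $\delta^{\pm1}$.

As $X/tX=C_\sigma$ has dimension $2$, the module $X_1$ is generated by a single eigenvector. Its eigenvalues thus form a half circle $\zeta^a,\zeta^{a+1},\dots,\zeta^{a+e/2-1}$, which $\delta^{\pm1}$ carries onto the complementary half. Hence $\delta=-1$.
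\end{proof}

\begin{rema}\label{local}
The configuration $(*)$ occurs over $\Q_p$, in dimension $2$, for every prime $p\equiv3\bmod4$ with $p>3$. The Hilbert class polynomial of $\Q(\sqrt{-p})$ has odd degree and splits over $\Q_p(\sqrt{-p})$, so it has a root in $\Q_p$. Let $C/\Q_p$ be an elliptic curve with this invariant, and $C'$ its twist by the character $\eta$ of $\Q_p(\sqrt{-p})$. The endomorphism $\sqrt{-p}$ descends to a $p$-isogeny $\phi\colon C\to C'$. Let $\Z[\sqrt p]$ act on $C\times C'$ by $\sqrt p\,(x,y)=(\hat\phi y,\phi x)$. For $\gP=(\sqrt p)$, the $\gP$-torsion is $\ker\phi\times\ker\hat\phi$. It has the form $\lambda\oplus\lambda\eta$, so its projective image has order $2$.

Both curves are potentially supersingular, so this group scheme specializes to $\alpha_p\times\alpha_p$. Case (iv) of \cite{GP}, \S2.1 rests on the assertion, argued locally, that its cotangent space has dimension $[\F_\gP:\F_p]=1$. Here that dimension is $2$. This is the failure of Rapoport's freeness condition at ramified primes, studied in \cite{DP}.
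\end{rema}

\begin{rema}\label{global}
The same inertial behaviour occurs for admissible varieties, for every $p>5$. By weak approximation, choose an $\mathfrak S_4$-quartic field, not totally real, whose completion at $p$ is the biquadratic extension of $\Q_p$. By Tate's lifting theorem, the resulting map $G_\Q\to\PGL_2(\Fbar)$ comes from an odd linear representation. This is irreducible at $p$, and a twist of it has Serre weight $(p+3)/2$. By \cite{KW} and \cite{AS}, the twist arises from a non-CM newform of weight $2$, whose level is exactly divisible by $p$ and whose character is quadratic at $p$. This is the subcase which the end of \cite{GP}, \S2.2 excludes for large $p$ by an argument not involving $d$. We have no useful bound for the dimensions of these examples, so they do not disprove the statement in \cite{GP}.
\end{rema}

\section{Borel subgroups and change of weight}

\subsection{Newforms}\label{newforms}

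Fix $p\ge5$ and embeddings of $\overline\Q$ in $\mathbb C$ and $\overline\Q_p$. Let $v$ be the valuation with $v(p)=1$, and $\omega$ the Teichm\"uller character. A newform $f$ of weight $2$ gives a simple variety $A_f$ of $\GL_2$-type, on which we may assume that $\cO$ acts, with $E=\Q(a_n(f))$. Our embedding selects a prime $\gP$, and $\bar\rho_f=\bar\rho_{A_f,\gP}$ has Frobenius traces $a_\ell(f)\bmod\gP$. These determine its semisimplification.

If $f\in S_2(M,\eps)$, then
\begin{equation}\label{dim}
\dim A_f\le[\Q(\eps):\Q]\cdot\tfrac16\,[\SL_2(\Z):\Gamma_0(M)].
\end{equation}
Indeed the conjugates of $f$ over $\Q(\eps)$ are linearly independent in $S_2(M,\eps)$. By the valence formula, a nonzero element of this space vanishes at $\infty$ to order at most one sixth of the index.

We recall the description of CM forms (\cite{Ri77}, \S\S3--4; \cite{Sh72}, \S1). Let $K$ be imaginary quadratic, with discriminant $D$ and character $\eta$. A newform of weight $k\ge2$ has CM by $K$, meaning that $a_\ell=\eta(\ell)a_\ell$ for almost all $\ell$, exactly when it equals
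$$
\theta_\psi=\sum_\ga\psi(\ga)q^{\mathrm N\ga}
$$
for a Hecke character $\psi$ of some conductor $\gf$, with $\psi((\alpha))=\alpha^{k-1}$ for $\alpha\equiv1\bmod\gf$. Every such series is a newform of level $|D|\,\mathrm N\gf$ and character $n\mapsto\eta(n)\psi((n))n^{1-k}$. In weight $2$, the variety $A_f$ has CM if and only if $f$ does.

\begin{lem}\label{noCM}
A newform of weight $2$ and level $p$ or $2p$ does not have CM.
\end{lem}

\begin{proof}
In weight $2$ we must have $-1\not\equiv1\bmod\gf$, so $\mathrm N\gf\ge3$. Also $|D|\ge3$. But neither $p$ nor $2p$ is a product of two integers $\ge3$.
\end{proof}

Let $N$ be prime to $p$, and let $b=(b_\ell)_{\ell\nmid Np}$ be a family in $\Fbar$. For a space $S$ of forms of level $N$ or $Np$, let $S_b$ be the span of the common eigenvectors of the $T_\ell$, $\ell\nmid Np$, whose eigenvalues reduce to $b$. We use the Deligne--Serre lemma (\cite{DS}, Lemme 6.11) in the following form: if a cusp form in $S$ has integral $q$-expansion whose reduction is a nonzero eigenvector with eigenvalues $b$, then $S_b\ne0$.

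\subsection{From weight $k$ to weight $2$}

The next proposition is a quantitative form of Serre's principle that eigenvalues mod $p$ of weight $k$ and level $N$ occur in weight $2$ and level $Np$. The proof is an integral version of the argument of Ash and Stevens (\cite{AS}, \S3), and the factorization of $T_p$ in it is familiar from Hida's work (\cite{Hi93}, \S7.2). For related results on slopes, obtained by crystalline methods, see \cite{Ul}.

\begin{propo}\label{slopes}
Let $3\le k\le p$, let $\eta$ be a real character mod $N$ with $\eta(-1)=(-1)^k$, and put $\eps=\eta\omega^{k-2}$. Then $U_p$ is invertible on $S_2(Np,\eps)$, and for every family $b$ in $\F_p$,
$$
v\bigl(\det(pU_p^{-1}\mid S_2(Np,\eps)_b)\bigr)=\dim S_k(N,\eta)_b .
$$
\end{propo}

\begin{proof}
Put $\Gamma=\Gamma_0(N)$, $\Delta=\Gamma_0(Np)$ and $\chi=\omega^{k-2}\ne1$, with $\chi(0)=0$. Let $I$ be the module of functions $F\colon\F_p^2\to\Z_p$ such that $F(aw)=\chi(a)F(w)$ for all $a\in\F_p$. An integer matrix $\gamma$ with $N\mid\gamma_{21}$ acts on $I$ by $(\gamma F)(w)=\eta(\gamma_{22})F(w\gamma)$. Let $J\subset I$ be the submodule spanned by the functions $\chi\circ\lambda$, for $\lambda$ a linear form.

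Let $\lambda$ and $w$ run through the nonzero linear forms and vectors, up to scalars. The square matrix $P=(\chi(\lambda(w)))$ satisfies $P\,{}^t\overline P=p$, where $\overline P$ is formed with $\chi^{-1}$. Indeed the diagonal entries of the product are $p$, and the others are $\sum_{a\in\F_p^*}\chi(a)=0$. So these $p+1$ functions are a basis of $J$, and $pI\subset J$. Their reductions $\lambda^{k-2}$ span the homogeneous polynomials of degree $k-2$ in $w=(x,y)$. This gives an exact sequence, compatible with all our matrices,
\begin{equation}\label{seq}
0\to I\xrightarrow{\ p\ }J\to V\to0,\qquad V=\mathrm{Sym}^{k-2}(\F_p^2)\otimes\eta .
\end{equation}

The group $\Gamma$ has a free subgroup of index dividing $12$, so its $H^2$ vanishes on $\Z_p$-modules. It has no invariants in $I/pI$ or in $V$. Hence $H=H^1(\Gamma,I)$ is free over $\Z_p$, and $H^1(\Gamma,V)$ is the reduction of the free module $H'=H^1(\Gamma,\mathrm{Sym}^{k-2}(\Z_p^2)\otimes\eta)$.

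By Shapiro's lemma, restriction followed by evaluation at $(0,1)$ identifies $H$ with $H^1(\Delta,\Z_p(\eps))$. For $\ell\nmid N$, the operator $T_\ell$ on $H$ is computed with the coset representatives $\left(\begin{smallmatrix}\ell&i\\0&1\end{smallmatrix}\right)$, $0\le i<\ell$, and $\left(\begin{smallmatrix}1&0\\0&\ell\end{smallmatrix}\right)$. These multiply $F(0,1)$ by $1$ and by $\eps(\ell)$ respectively. So the identification respects $T_\ell$ for $\ell\ne p$, and, as $\eps(p)=0$, it takes $T_p$ to $U_p$.

For $\alpha=\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ we have $\Gamma\cap\alpha^{-1}\Gamma\alpha=\Delta$ and $\alpha F=F(0,1)\chi(y)$. By definition $T_p$ is restriction, then conjugation by $\alpha$, then corestriction. It therefore factors as
$$
H\xrightarrow{\sim}H^1(\Delta,\Z_p(\eps))\xrightarrow{\sim}H^1(\alpha\Delta\alpha^{-1},\Z_p\,\chi(y))\xrightarrow{\sim}H^1(\Gamma,J)\to H .
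$$
The third arrow is again Shapiro's isomorphism: $\Gamma$ permutes the lines $\Z_p\,\chi\circ\lambda$ transitively, and $\alpha\Delta\alpha^{-1}$ is the stabilizer of $\Z_p\,\chi(y)$. The last arrow has free source and becomes bijective on inverting $p$, so it identifies $H^1(\Gamma,J)$ with $U_pH$. Thus $U_p$ is injective, and \eqref{seq} gives an isomorphism of Hecke modules $U_pH/pH\simeq H'/pH'$. Localizing at $b$ and taking lengths, we get
\begin{equation}\label{length}
v\bigl(\det(pU_p^{-1}\mid H_b)\bigr)=\mathrm{rank}\,H'_b .
\end{equation}

By the Eichler--Shimura isomorphism (\cite{Hi93}, \S\S6.2--6.3), after extending scalars the Hecke modules $H$ and $H'$ each consist of two copies of the cusp forms and one copy of the Eisenstein series, in $M_2(Np,\eps)$ and $M_k(N,\eta)$ respectively. It remains to see that the Eisenstein series contribute equally to both sides of \eqref{length}.

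In weight $k$ they have a basis $G_k^{\mu,\nu}(nz)$, where $\mu\nu=\eta$ and $n\,\mathrm{cond}(\mu)\,\mathrm{cond}(\nu)$ divides $N$, with eigenvalues $\mu(\ell)+\nu(\ell)\ell^{k-1}$. In weight $2$ a basis consists of two series for each such triple (\cite{DiSh}, Theorems 4.5.2 and 4.6.2). The first, $G_2^{\mu,\nu\chi}(nz)$, has the same eigenvalues mod $p$ and has $U_p=\mu(p)$, so it contributes $1$. The second, $G_2^{\mu\chi,\nu}(nz)$, has $U_p=\nu(p)p$ and contributes $0$.
\end{proof}

\subsection{An Eisenstein congruence in level $2$}

We prove part (b) of Theorem~\ref{mt}. The congruence we use is a simple case of those in \cite{BM} and \cite{DF}, and we verify it directly. Let $p\equiv1\bmod8$ and $k=(p-1)/2$. Then $4\mid k$ and $2^k\equiv1\bmod p$.

If $g$ has level $1$ and weight $w$, then $g^\flat=g(z)-g(2z)$ has constant terms $0$ and $(1-2^{-w})a_0(g)$ at the two cusps $\infty$ and $0$ of $\Gamma_0(2)$. Take
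$$
G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n,\qquad Q=240\,G_4\in1+q\Z[[q]].
$$
Then $G_k^\flat+c\,Q^\flat Q^{k/4-1}$ is a cusp form for $c=\frac{16}{15}(1-2^{-k})\frac{B_k}{2k}$. By von Staudt's theorem $B_k$ is $p$-integral, so $c\equiv0\bmod p$. This cusp form is therefore congruent to $G_k^\flat=q+\cdots$, and $S_k(2,1)_b\ne0$ for $b_\ell=1+\ell^{k-1}$.

Proposition~\ref{slopes} now gives a newform $f$ of weight $2$, level $p$ or $2p$ and character $\omega^{k-2}$, such that $\bar\rho_f$ has semisimplification $1\oplus\bar\omega^{k-1}$. Its image lies in a Borel subgroup, and $A_f$ is admissible by Lemma~\ref{noCM}. The order of $\omega^{k-2}$ divides $(p-1)/2$, so \eqref{dim} gives
$$
\dim A_f\le\varphi\Bigl(\frac{p-1}2\Bigr)\frac{p+1}2 .
$$
Fix a multiple $m$ of $8$ with $m>81$ and $\varphi(m)/m\le1/7$. For $p\equiv1\bmod m$, the right side is at most $(p^2-1)/28\le(p-5)(p-7)/24$. \qed

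\begin{rema}
Borel examples can also be obtained from Mazur's Eisenstein congruences in prime level $\ell$ (\cite{Ma77}), combined with sieve theorems on large prime factors of $\ell-1$. Compare \cite{DJR} and \cite{BM}, where such congruences serve to bound Hecke fields from below. The argument above needs no sieve.
\end{rema}

\section{Dihedral cases}

Counting reduced forms shows that an imaginary quadratic field of discriminant $-N$ has class number $h<N$. We use this in both subsections.

\subsection{Using parity}

We prove part (c) of Theorem~\ref{mt}. A nonsplit Cartan subgroup becomes split over a quadratic extension, so the point is to control the parity of $[\F_\gP:\F_p]$.

Put $n=1$ if $p\equiv3\bmod4$. Otherwise let $n$ be the least quadratic nonresidue mod $p$. It is a prime, and $n(n-1)<p$ because $\lceil p/n\rceil$ is also a nonresidue. In both cases $p$ is inert in $K=\Q(\sqrt{-n})$. Let $-N$, $\eta$ and $h$ be the discriminant, character and class number of $K$. Put $k=12h+1$. Since $h<N\le4n$, we have $2k<p$ for large $p$.

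Define a Hecke character of conductor $1$ by $\psi(\ga)=\alpha^{12}$, where $\ga^h=(\alpha)$. The newform $\theta_\psi\in S_k(N,\eta)$ has coefficients in $\Z$. Let $b$ be its family of eigenvalues mod $p$. These are the traces of
$$
\bar\rho=\Ind_K^\Q\,\bar\psi,\qquad\bar\psi\colon G_K\to(\cO_K/p)^*=\F_{p^2}^*,
$$
and the conjugate of $\bar\psi$ under $\Gal(K/\Q)$ is $\bar\psi^p$. On principal ideals, $\bar\psi^{p-1}$ is $(\alpha)\mapsto\alpha^{(p-1)(k-1)}$, which has order at least $(p+1)/(k-1)>2$. So $\bar\rho$ is absolutely irreducible, and its projective image is dihedral of order greater than $4$.

Choose $g\in G_K$ with $u=\bar\psi^{p-1}(g)\ne\pm1$. As $u^{p+1}=1$, we have $\F_p(u)=\F_{p^2}$. Suppose that a twist of $\bar\rho$ is realized over a finite field $\F$. The centralizer of the image of $g$ is then a Cartan subgroup of $\GL_2(\F)$ normalized by the image of $G_\Q$. The eigenvalues of $g$ have ratio $u\neq-1$ and sum in $\F$, so they lie in $\F$ exactly when $u$ does. Thus
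\begin{equation}\label{cartan}
\text{this Cartan subgroup is split if and only if $[\F:\F_p]$ is even.}
\end{equation}

\begin{propo}
There is a non-CM newform $f\in S_2(Np,\eta\omega^{k-2})_b$ whose residue field $\F_\gP$ has odd degree over $\F_p$.
\end{propo}

\begin{proof}
The characters $\eta$ and $\eps=\eta\omega^{k-2}$ are primitive, so $S_k(N,\eta)_b$ and $S_2(Np,\eps)_b$ have bases of newforms.

We first show that $\dim S_k(N,\eta)_b$ is odd. Complex conjugation of the coefficients of a newform in $S_k(N,\eta)$ multiplies $a_\ell$ by $\eta(\ell)$, for $\ell\nmid N$. Since $b_\ell=0$ for inert $\ell$, this is an involution of our basis. Its fixed points have CM by $K$ and level $N$, so they have the form $\theta_{\psi\Psi}$ with $\Psi$ a character of the class group. The congruence with $b$ forces $\bar\psi\bar\Psi=\bar\psi$ or $\bar\psi\bar\Psi=\bar\psi^p$. The second equation fails on principal ideals. The first gives $\Psi=1$, as $h<p$. So $\theta_\psi$ is the only fixed point.

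By Proposition~\ref{slopes}, the sum of $v(p/a_p(f))$ over the newforms $f\in S_2(Np,\eps)_b$ is odd. These forms are permuted by $\Gal(\overline\Q_p/\Q_p)$, because $\eps$ has values in $\Z_p$ and $b$ in $\F_p$. The orbit of $f$ contributes
$$
v\bigl(\mathrm N_{E_\gP/\Q_p}(p/a_p(f))\bigr)\in[\F_\gP:\F_p]\,\Z .
$$
Hence some $f$ has odd residue degree.

Suppose $f$ had CM by a field $K'$. Then $G_{K'}$ would have cyclic projective image under $\bar\rho$. A dihedral group of order greater than $4$ has only one cyclic subgroup of index at most $2$, so $K'=K$. But $K$ has no ideal of norm $p$, so $a_p(f)=0$, whereas $U_p$ is invertible.
\end{proof}

By \eqref{cartan}, $A_f$ is the required nonsplit example. The index of $\Gamma_0(N)$ is at most $6(n+1)$, so \eqref{dim} gives
$$
\dim A_f\le(p-1)(p+1)(n+1)\le2p^{5/2}.
$$

For the split example, let $\xi$ be a Dirichlet character of order $2N$ whose conductor is a prime not dividing $Np$. The newform $f'=f\otimes\xi$ has no CM. Its field of coefficients lies in $E(\zeta_{2N})$, so
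$$
\dim A_{f'}\le N\dim A_f\le4n(n+1)p^2\le8p^3 .
$$
That field contains the values of $\eps\xi^2$, hence $\zeta_N$. Since $\eta(p)=-1$, the order of $p$ modulo $N$ is even. The residue degree is therefore even, and \eqref{cartan} concludes the proof. \qed

\begin{rema}
Proposition 4.1 of \cite{GP} treats the nonsplit case for $p\equiv3\bmod4$ and the split case for $p\equiv1\bmod4$. It does not discuss the growth of the residue field under level raising. The argument above gives both types, over $\F_\gP$ itself, for all large $p$.
\end{rema}

\subsection{Using weight one}

We finally prove part (d) of Theorem~\ref{mt}. We start from the same theta series as \cite{GP}. In place of a Hida family we multiply by an Eisenstein series congruent to $1$, a classical device (compare \cite{DS}, \S6, and \cite{Ko}).

Let $p\equiv3\bmod4$, and let $K=\Q(\sqrt{-p})$ have character $\eta$. Its class number is odd by genus theory, is less than $p$, and exceeds $1$ for large $p$ by Heilbronn's theorem \cite{He}. A nontrivial character $\Psi$ of the class group therefore has odd order prime to $p$. So $\Ind_K^\Q\bar\Psi$ is absolutely irreducible with dihedral projective image. Its traces $b_\ell$ are the reductions of the eigenvalues of Hecke's cusp form $\theta_\Psi\in S_1(p,\eta)$.

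The number $pB_{1,\omega^{-1}}=\sum_{a=1}^{p-1}a\,\omega^{-1}(a)$ is congruent to $-1$ mod $p$. Hence the Eisenstein series
$$
G=1-\frac2{B_{1,\omega^{-1}}}\sum_{n\ge1}\Bigl(\sum_{a\mid n}\omega^{-1}(a)\Bigr)q^n\ \in M_1(p,\omega^{-1})
$$
is congruent to $1$. The product $\theta_\Psi G\in S_2(p,\eta\omega^{-1})$ is thus congruent to $\theta_\Psi$. Since $\eta(\ell)\omega^{-1}(\ell)\ell\equiv\eta(\ell)$, the operators $T_\ell$ of the two spaces agree on $q$-expansions mod $p$. So $S_2(p,\eta\omega^{-1})_b\ne0$.

A newform $f$ in this space has $\bar\rho_f\simeq\Ind_K^\Q\bar\Psi$ over $\Fbar$. The variety $A_f$ is admissible by Lemma~\ref{noCM}, and
$$
\dim A_f\le\dim J_1(p)=\frac{(p-5)(p-7)}{24}.
$$
This completes the proof of Theorem~\ref{mt}. \qed

\end{document}
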